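\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\vk}{\varkappa}
\newcommand{\ga}{\gamma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\done}{\hfill$\blacksquare$}
\title{\bf On the difference operator representations\\ of the Yangian and the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Gerasimov, Kharchev, Lebedev and Oblezin on the action of the Yangians $Y(\g)$ and $Y(\bo)$ by difference operators. The Serre relations, which are the main difficulty, are deduced by the Leibniz rule from a quadratic relation of Riccati type. The argument is the same for all Cartan matrices and needs neither symmetrization identities nor shuffle algebras.
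\end{abstract}

\section{Introduction}

In Drinfeld's realization \cite{Dr}, the Yangian $Y(\g)$ of a complex semisimple Lie algebra is defined by quadratic relations and by Serre relations of higher order. Gerasimov, Kharchev, Lebedev and Oblezin \cite[Theorem 3.1]{GKLO} found explicit difference operators which represent $Y(\g)$ and its Borel part $Y(\bo)$. Their construction was later extended to shifted Yangians and related to Coulomb branches \cite{KWWY}, \cite{BFN}, \cite{NW}. It also has trigonometric \cite{GKLO2}, \cite{FT} and elliptic \cite{Ka} versions. This note gives a short and complete proof of the original theorem.

The difficulty lies in the Serre relations. In \cite{GKLO} they are reduced to a formula for $n$-fold commutators, $n=2,3,4$. Its proof, outlined there for distinct indices, regroups $n^n$ terms by partial fractions. The paper \cite{KWWY} relies on this argument, and a direct calculation in the simply laced case is given in \cite[Appendix B]{BFN}. A more structural approach factors the representation through a shuffle algebra \cite[Appendix B]{FrT}. Tsymbaliuk \cite{Ts} observed, in the trigonometric setting, that this shortens the proof. One must then check that an explicit map from the shuffle algebra to difference operators is multiplicative. One must also know the Serre relations in the shuffle algebra, which amount to a symmetrization identity of the kind found by Jing \cite{J} (see \cite{DJ}, and \cite{YZ} for the rational setting).

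The proof below needs none of these calculations. The quadratic relations contain the well known identity
$$
[E_i^{(0)},E_i(u)]=-\imath\hbar d_i\,E_i(u)^2 .
$$
In the representation $E_i(u)$ is rational in $u$, so a variable attached to another vertex $j$ of the Dynkin diagram may be substituted for $u$. For each summand $\vk$ of $E_j^{(0)}$ this produces an operator $W$ such that the derivation $D=\ad E_i^{(0)}$ satisfies
$$
DW=W^2,\qquad D\vk=a_{ij}W\vk .
$$
Hence $D^n\vk=a_{ij}(a_{ij}+1)\cdots(a_{ij}+n-1)W^n\vk$, which vanishes for $n=1-a_{ij}$.

This derivation is the contribution of the note, and I have not found it in the literature. The formula it yields is, for $n\le4$, a summed form of \cite[Lemma 3.1]{GKLO}. The operators $\vk$ and their exchange relations are also taken from \cite{GKLO}, and relations of this type go back to Feigin and Odesskii \cite{FO}. Reducing Serre relations to the zero modes is an idea of Levendorskii \cite{L1}, carried out here by a rescaling. The computation of $[E_i,F_i]$ by residues is standard (see \cite{BFN}, \cite{Ka}). All of these steps are proved below.

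Section 2 lists the defining relations. The theorem is stated and proved in Section 3. Section 4, which is not needed for the proof, explains the origin of the Riccati equation and recovers the symmetrization identity as a consequence.

\section{Generators and relations of $Y(\g)$ and $Y(\bo)$}

Let $\g$ have simple roots $\alpha_1,\dots,\alpha_\ell$ and Cartan matrix $(a_{ij})$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ for positive integers $d_i$. Fix $\hbar\ne0$ and put
\begin{equation}\label{const}
c_{ij}=\tfrac{\imath\hbar}{2}(\alpha_i,\alpha_j),\qquad \eta_i=c_{ii}=\imath\hbar d_i,
\qquad\text{so that}\qquad 2c_{ij}=a_{ij}\eta_i=a_{ji}\eta_j .
\end{equation}
We write $[x,y]_+=xy+yx$. Empty products are equal to $1$.

\begin{de}
The algebra $Y(\g)$ is generated by the coefficients of the series
$$
H_i(u)=1+\sum_{s\ge0}H_i^{(s)}u^{-s-1},\quad
E_i(u)=\sum_{s\ge0}E_i^{(s)}u^{-s-1},\quad
F_i(u)=\sum_{s\ge0}F_i^{(s)}u^{-s-1},
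$$
subject to three groups of relations. The first group is
\begin{align}
[H_i(u),H_j(v)]&=0,\label{HH}\\
(u-v)[H_i(u),E_j(v)]&=-c_{ij}[H_i(u),E_j(u)-E_j(v)]_+,\label{HE}\\
(u-v)[E_i(u),E_i(v)]&=-\eta_i\,(E_i(u)-E_i(v))^2,\label{EEi}
\end{align}
and, for $i\ne j$ and $n=1-a_{ij}$,
\begin{gather}
(u-v)[E_i(u),E_j(v)]=-c_{ij}[E_i(u),E_j(u)-E_j(v)]_+-[E_i^{(0)},E_j(u)-E_j(v)],\label{EEj}\\
\sum_{\sigma\in\mathfrak S_n}[E_i(u_{\sigma(1)}),\dots,[E_i(u_{\sigma(n)}),E_j(v)]\dots]=0.\label{Serre}
\end{gather}
The second group is obtained from \eqref{HE}--\eqref{Serre} by writing $F$ for $E$ and reversing the order of all products. The third group is
\begin{equation}\label{EF}
(u-v)[E_i(u),F_j(v)]=-\imath\hbar\,\delta_{ij}\,(H_i(u)-H_i(v)).
\end{equation}
\end{de}

These are the relations of \cite{GKLO}, with the misprint in the formula for $[F_i(u),F_i(v)]$ corrected as in \cite{GKLO2}.

The subalgebra generated by the $H_i^{(s)}$ and $E_i^{(s)}$ is denoted by $Y(\bo)$. By the standard triangular decomposition and PBW theorem for the Yangian (see \cite{L2}, \cite{FKPRW}), \eqref{HH}--\eqref{Serre} is a complete set of relations for $Y(\bo)$. This fact is also used, tacitly, in \cite{GKLO}. It only tells us which relations to check in part (ii) of the theorem, and it is the only result that we quote.

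\section{The action of $Y(\g)$ and $Y(\bo)$ by difference operators}

Fix integers $m_1,\dots,m_\ell\ge0$ and let $S_i=\{(i,k):1\le k\le m_i\}$. Unless stated otherwise, $p$ denotes an element of $S_i$ and $q$ an element of $S_j$. Take one variable $\ga_p$ for each element $p$ of $S_1\cup\dots\cup S_\ell$, and denote by $\mathcal M$ the space of meromorphic functions of these variables. The operator $\beta_p$ acts on $\mathcal M$ by the shift $\ga_p\mapsto\ga_p+\eta_i$. Put
$$
P_i(u)=\prod_{p\in S_i}(u-\ga_p),\qquad
Q_{ij}(u)=\prod_{r=1}^{-a_{ji}}P_j(u-c_{ij}-r\eta_j)\quad(j\ne i).
$$
Given rational functions $R_i(u)\in\mathbb C(u)$, define
\begin{equation}\label{kappa}
\vk_p=\frac{\prod_{j>i}Q_{ij}(\ga_p)}{d_i^{1/2}P_i'(\ga_p)}\,\beta_p^{-1},\qquad
\vk'_p=-\frac{R_i(\ga_p+\eta_i)\prod_{j<i}Q_{ij}(\ga_p+\eta_i)}{d_i^{1/2}P_i'(\ga_p)}\,\beta_p,
\end{equation}
where $P_i'(\ga_p)=\prod_{p'\in S_i\setminus\{p\}}(\ga_p-\ga_{p'})$. The operators of \cite{GKLO} are
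\begin{gather}
H_i(u)=\frac{R_i(u)\prod_{j\ne i}Q_{ij}(u)}{P_i(u)P_i(u-\eta_i)},\label{H}\\
E_i(u)=\sum_{p\in S_i}\frac1{u-\ga_p}\,\vk_p,\qquad
F_i(u)=\sum_{p\in S_i}\vk'_p\,\frac1{u-\ga_p}.\label{E}
\end{gather}

\begin{te}[\cite{GKLO}]\label{main}
Put $l_i=\sum_j m_ja_{ji}$.

\noindent (i) Suppose that all $l_i\ge0$, and let $R_i$ be any monic polynomials of degrees $l_i$. Then the expansions of $H_i(u),E_i(u),F_i(u)$ in powers of $u^{-1}$ define a representation of $Y(\g)$ in $\mathcal M$.

\noindent (ii) For arbitrary $m_i$, let $R_i=R_i^+/R_i^-$, where $R_i^\pm$ are any monic polynomials with $\deg R_i^+-\deg R_i^-=l_i$. Then the expansions of $H_i(u),E_i(u)$ define a representation of $Y(\bo)$ in $\mathcal M$.
\end{te}

\noindent{\it Proof.}
In both cases the condition on the degrees gives $H_i(\infty)=1$, so the series have the required form. Relation \eqref{HH} is clear. We compute with difference operators whose coefficients lie in the field $K$ of rational functions of the $\ga_p$ and of $u,v$, and expand in $u^{-1},v^{-1}$ at the end. Let $\tau_q$ be the automorphism $\ga_q\mapsto\ga_q-\eta_j$ of $K$, and let
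$$
\zeta_{ij}(t)=\frac{t-c_{ij}}{t+c_{ij}}=\zeta_{ji}(-t)^{-1}.
$$

\medskip\noindent{\it Step 1. Exchange relations.}
Put $t=u-\ga_q$, so that $\tau_qt=t+\eta_j$. For $j\ne i$ the function $Q_{ij}(u)$ depends on $\ga_q$ through the factor $\prod_{r=1}^{-a_{ji}}(t-c_{ij}-r\eta_j)$. By telescoping and \eqref{const},
\begin{equation}\label{tQ}
\frac{\tau_qQ_{ij}(u)}{Q_{ij}(u)}=\frac{t-c_{ij}}{t-c_{ij}+a_{ji}\eta_j}=\zeta_{ij}(t).
\end{equation}
For $j=i$ the function $H_i(u)$ depends on $\ga_q$ through $t^{-1}(t-\eta_i)^{-1}$, which $\tau_q$ multiplies by $\zeta_{ii}(t)$. Thus for all $i,j$
\begin{equation}\label{tH}
\tau_qH_i(u)=\zeta_{ij}(u-\ga_q)H_i(u).
\end{equation}
Next we claim that
\begin{equation}\label{ex}
\vk_q\,\phi=\tau_q(\phi)\,\vk_q\quad(\phi\in K),\qquad
\vk_q\vk_p=\zeta_{ij}(\ga_p-\ga_q)\,\vk_p\vk_q\quad(p\ne q).
\end{equation}
The first relation is clear. Writing $\vk_p=\phi_p\beta_p^{-1}$, the second says that the quotient of $\tau_q\phi_p/\phi_p$ by $\tau_p\phi_q/\phi_q$ is $\zeta_{ij}(t)$, where now $t=\ga_p-\ga_q$. By symmetry we may take $i\le j$. For $i<j$ the two ratios are $\zeta_{ij}(t)$, by \eqref{tQ}, and $1$. For $i=j$ they are $t/(t+\eta_i)$ and $t/(t-\eta_i)$. This proves \eqref{ex}.

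Steps 2 and 3 use nothing about the $\vk_p$ except \eqref{ex}. They are valid for any elements satisfying \eqref{ex} in an associative algebra containing $K$.

\medskip\noindent{\it Step 2. Quadratic relations.}
By \eqref{tH} and \eqref{ex},
$$
(u-\ga_q)[H_i(u),\vk_q]=c_{ij}[H_i(u),\vk_q]_+ .
$$
Multiplying on the left by $\frac{u-v}{(u-\ga_q)(v-\ga_q)}=\frac1{v-\ga_q}-\frac1{u-\ga_q}$ and summing over $q\in S_j$ gives \eqref{HE}.

We now show that for all $i,j$
\begin{equation}\label{quad}
(u-v)[E_i(u),E_j(v)]-c_{ij}[E_i(u),E_j(v)]_+=[E_i^{(0)},E_j(v)]-[E_i(u),E_j^{(0)}].
\end{equation}
Here $E_i^{(0)}=\sum_p\vk_p$, so both sides are sums over $(p,q)\in S_i\times S_j$. We compare them term by term. Put $x=u-\ga_p$ and $y=v-\ga_q$. For $p\ne q$ the required equality, multiplied on the left by $xy$, is
$$
(u-v)[\vk_p,\vk_q]-c_{ij}[\vk_p,\vk_q]_+=(x-y)[\vk_p,\vk_q].
$$
It says that $(\ga_p-\ga_q)[\vk_p,\vk_q]=c_{ij}[\vk_p,\vk_q]_+$, which is \eqref{ex}. For $p=q$ both terms are left multiples of $\vk_p^2$, and the coefficients agree:
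$$
\frac{x-y-\eta_i}{x(y+\eta_i)}-\frac{x-y+\eta_i}{y(x+\eta_i)}
=\frac1{y+\eta_i}-\frac1y+\frac1{x+\eta_i}-\frac1x .
$$

Subtracting from \eqref{quad} its value at $v=u$ gives \eqref{EEj}. For $i=j$ the value at $v=u$ is the Riccati equation
\begin{equation}\label{Ric}
[E_i^{(0)},E_i(u)]=-\eta_iE_i(u)^2 .
\end{equation}
Substituting it into the right hand side of \eqref{quad} gives \eqref{EEi}.

\medskip\noindent{\it Step 3. Serre relations.}
Let $i\ne j$ and $n=1-a_{ij}$. Lemma \ref{key} below deduces from \eqref{ex} and \eqref{Ric} that
$$
\Big(\ad\sum_{p\in S_i}\vk_p\Big)^n\vk_q=0 .
$$
For any polynomial $f$, the relations \eqref{ex} are preserved when each $\vk_p$, $p\in S_i$, is replaced by $f(\ga_p)\vk_p$. Hence so is this identity. Take $f(z)=t_1z^{r_1}+\dots+t_nz^{r_n}$ with arbitrary $t_k\in\mathbb C$ and $r_k\ge0$. Multiply on the left by $\ga_q^s$, which commutes with these $\vk_p$, and sum over $q\in S_j$. Since $E_i^{(r)}=\sum_p\ga_p^r\vk_p$, the result is
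$$
\Big(\ad\big(t_1E_i^{(r_1)}+\dots+t_nE_i^{(r_n)}\big)\Big)^nE_j^{(s)}=0 .
$$
The coefficient of $t_1\cdots t_n$ here is the coefficient of $u_1^{-r_1-1}\cdots u_n^{-r_n-1}v^{-s-1}$ in \eqref{Serre}. The first group of relations, and with it part (ii), is proved.

\medskip\noindent{\it Step 4. Relations involving $F$.}
Let $G_p(u)=(u-\ga_p)(u-\ga_p-\eta_i)H_i(u)$. Multiplying the operators \eqref{kappa} in the two orders, we find
\begin{equation}\label{res}
\begin{aligned}
\rho_p:=\vk_p\vk'_p&=-d_i^{-1}G_p(\ga_p)=\imath\hbar\Res_{u=\ga_p}H_i(u),\\
\vk'_p\vk_p&=-d_i^{-1}G_p(\ga_p+\eta_i)=-\imath\hbar\Res_{u=\ga_p+\eta_i}H_i(u).
\end{aligned}
\end{equation}
Let $q\ne p$. The operators $\vk_p,\vk_q$ are invertible. Conjugation by $\vk_q$ multiplies both $\vk_p$ and $\rho_p$ on the left by $\zeta_{ij}(\ga_p-\ga_q)$. For $\vk_p$ this is \eqref{ex}, and for $\rho_p$ it is the residue of \eqref{tH} at $u=\ga_p$. Therefore it fixes $\vk'_p=\vk_p^{-1}\rho_p$:
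\begin{equation}\label{comm}
[\vk_q,\vk'_p]=0\qquad(p\ne q).
\end{equation}
It follows that $\vk'_p\vk'_q=(\vk_p\vk_q)^{-1}\rho_p\rho_q$. The factor $\rho_p\rho_q\in K$ is symmetric in $p,q$, so inverting the second relation of \eqref{ex} gives
$$
\vk'_p\vk'_q=\vk'_q\vk'_p\,\zeta_{ij}(\ga_p-\ga_q).
$$
Clearly also $\phi\,\vk'_q=\vk'_q\,\tau_q(\phi)$ for $\phi\in K$. Thus the $\vk'_p$ satisfy \eqref{ex} in the opposite algebra, where $F_i(u)$ is given by the formula for $E_i(u)$. Steps 2 and 3, applied in that algebra, give the second group of relations.

Finally, \eqref{comm} gives $[E_i(u),F_j(v)]=0$ for $i\ne j$. Together with \eqref{res} it also gives
\begin{align*}
[E_i(u),F_i(v)]&=\sum_{p\in S_i}\left(\frac{\vk_p\vk'_p}{(u-\ga_p)(v-\ga_p)}
-\frac{\vk'_p\vk_p}{(u-\ga_p-\eta_i)(v-\ga_p-\eta_i)}\right)\\
&=\imath\hbar\sum_z\frac{\Res_zH_i}{(u-z)(v-z)},
\end{align*}
where $z$ runs over the points $\ga_p$ and $\ga_p+\eta_i$, $p\in S_i$. In case (i) these simple poles are the only poles of $H_i$, so $H_i(u)=1+\sum_z(u-z)^{-1}\Res_zH_i$. The last expression therefore equals $-\imath\hbar\,(H_i(u)-H_i(v))/(u-v)$, which is \eqref{EF}. \done

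\medskip
It remains to prove the lemma used in Step 3.

\begin{lem}\label{key}
Suppose that the $\vk_p$ satisfy \eqref{ex}. Fix $i\ne j$ and $q\in S_j$, and put
$$
D=\ad E_i^{(0)},\qquad
W=-\eta_iE_i(\ga_q-c_{ij})=\sum_{p\in S_i}\frac{\eta_i}{\ga_p-\ga_q+c_{ij}}\,\vk_p .
$$
Then for every $n\ge1$
\begin{equation}\label{Dn}
D^n\vk_q=a_{ij}(a_{ij}+1)\cdots(a_{ij}+n-1)\,W^n\vk_q .
\end{equation}
In particular, $D^{1-a_{ij}}\vk_q=0$.
\end{lem}

\noindent{\it Proof.}
The derivation of \eqref{Ric} requires of $u\in K$ only that it commute with the $\vk_p$, $p\in S_i$, and that $u-\ga_p$ and $u-\ga_p+\eta_i$ be nonzero. Since $q\notin S_i$, we may take $u=\ga_q-c_{ij}$. This gives $DW=W^2$. Next, by \eqref{ex},
$$
[\vk_p,\vk_q]=\big(1-\zeta_{ij}(\ga_p-\ga_q)\big)\vk_p\vk_q
=\frac{2c_{ij}}{\ga_p-\ga_q+c_{ij}}\,\vk_p\vk_q .
$$
Since $2c_{ij}=a_{ij}\eta_i$, summation over $p\in S_i$ gives $D\vk_q=a_{ij}W\vk_q$. The Leibniz rule now yields $D(W^n\vk_q)=(n+a_{ij})W^{n+1}\vk_q$, and \eqref{Dn} follows by induction. \done

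\medskip
The only properties of the Cartan matrix used in checking the relations are \eqref{const} and $-a_{ij}\in\mathbb Z_{\ge0}$ for $i\ne j$. The same check is therefore valid for every symmetrizable generalized Cartan matrix.

\section{Linearization of the Riccati equation and the shuffle identity}

A Riccati equation is solved by the logarithmic derivative of a solution of a second order linear equation. Here that solution is the polynomial $P_i(u)$. Indeed, $[\vk_p,P_i(u)]=\eta_iP_i(u)(u-\ga_p)^{-1}\vk_p$, whence
$$
DP_i(u)=\eta_iP_i(u)E_i(u),\qquad
D^2P_i(u)=\eta_iP_i(u)\big(\eta_iE_i(u)^2+DE_i(u)\big)=0 .
$$
This accounts for the exponent in the Serre relation. For $j<i$, formula \eqref{kappa} expresses $\vk_q$ as a product of $-a_{ij}$ values of $P_i$ and of an operator commuting with $E_i^{(0)}$. Each of these values is annihilated by $D^2$, so the product is annihilated by $D^{1-a_{ij}}$.

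The symmetrization identity which the shuffle approach takes as an input follows from Lemma \ref{key}. Let $m_i=n=1-a_{ij}$ and $m_j=1$. Write $x_1,\dots,x_n$ and $\vk_1,\dots,\vk_n$ for the variables and operators attached to $S_i$, and put $y=\ga_q$ and
$$
\omega_r=\prod_{s\le r}(x_s-y+c_{ij})\prod_{s>r}(x_s-y-c_{ij})\prod_{s<s'}\frac{x_s-x_{s'}+\eta_i}{x_s-x_{s'}} .
$$
By \eqref{ex}, the nonzero operator $\omega_r^{-1}\vk_1\cdots\vk_r\,\vk_q\,\vk_{r+1}\cdots\vk_n$ depends neither on $r$ nor on the numbering of $S_i$. Hence the part of the equation $D^n\vk_q=0$ which shifts each $x_s$ exactly once reads
$$
\sum_{\sigma\in\mathfrak S_n}\ \sum_{r=0}^n(-1)^r\binom nr\,
\omega_r(x_{\sigma(1)},\dots,x_{\sigma(n)};y)=0 .
$$
This is the rational form of the identity of \cite{J}.

\end{document}
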